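\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Refined Rate\\ of Channel Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-dependent bound of Tanaka and Mori on the block error probability of polar codes is derived from one supermartingale inequality and the central limit theorem.
\end{abstract}

\section{Introduction}
Polar codes~\cite{Arikan} attain the symmetric capacity of every binary-input memoryless channel (B-MC) under successive cancellation (SC) decoding. Ar\i kan and Telatar~\cite{AT} showed that their error probability at block length $N$ is $o(2^{-N^\beta})$ for each $\beta<1/2$. Tanaka and Mori~\cite{TM}, and Hassani and Urbanke~\cite{HU}, found the next term of the double exponent, which is where the code rate enters.

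We know of two routes to this refinement. The route of~\cite{TM}, also taken in the joint paper~\cite{HMTU}, improves a bound in stages. The Bhattacharyya parameters of the good channels are shown to be exponentially small, then doubly exponentially small, and the process is finally restarted at a logarithmic time. Tal's simple proof~\cite{Tal} of the Ar\i kan--Telatar bound can replace the early stages. It loses a linear term in the double exponent, however, so the last stage must still follow it. The route of~\cite{HU} compares the Bhattacharyya process directly with repeated squaring. The difficulty then lies in the comparison lemma, whose proof splits the coin sequence into runs, expresses the process through the run lengths, and bounds an exponential moment of a random series by solving an equation numerically.

In this paper we observe that the \emph{ratio} of the Bhattacharyya process to repeated squaring obeys the same recursion as the process itself: it is either squared or at most doubled. Doubly exponential decay thus amounts to the statement that such a process, once small, is unlikely to exceed~$1$. This follows from a one-line inequality, with no bootstrapping, no analysis of runs, and no preliminary estimate of the speed of polarization.

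The theorems are those of~\cite{TM}. The statement of the comparison lemma (for $q=2$ below) and the plan of combining it with a binomial tail are due to~\cite{HU}. We recall the use of a truncated power of the Bhattacharyya parameter as a supermartingale from the work of Wang and Duursma; see~\cite{WD,Wang}. Our contribution is to apply such a function to the ratio, a step we have not seen elsewhere.

\section{Problem}
\label{sec:prob}
For a B-MC $W$ with inputs $\{0,1\}$, write $I(W)$ for the mutual information under uniform input, and
\[
Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}\in[0,1]
\]
for the Bhattacharyya parameter. One step of polarization produces the channels
\begin{align*}
W^-(y_1,y_2|x_1)&=\tfrac12\sum_{x_2}W(y_1|x_1\oplus x_2)W(y_2|x_2),\\
W^+(y_1,y_2,x_1|x_2)&=\tfrac12W(y_1|x_1\oplus x_2)W(y_2|x_2).
\end{align*}
Let $B_1,B_2,\ldots$ be independent fair bits. Starting from $W_0=W$, put $W_{n+1}=W_n^+$ if $B_{n+1}=1$ and $W_{n+1}=W_n^-$ otherwise, and set $Z_n=Z(W_n)$.

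A polar code of length $N=2^n$ and rate $R$ carries data on $\lceil NR\rceil$ of the $N$ realizations of $W_n$ and freezes the other inputs. We denote by $P_e(N,R)$ the least block error probability of such a code under SC decoding.

Like the earlier proofs, ours starts from three facts established by Ar\i kan~\cite{Arikan}. The first is the one-step relation
\begin{equation}
\label{eq:step}
\begin{gathered}
Z(W^+)=Z(W)^2,\\
Z(W)\le Z(W^-)\le 2Z(W)-Z(W)^2.
\end{gathered}
\end{equation}
The second is the union bound for SC decoding, in the form
\begin{equation}
\label{eq:union}
P(Z_n\le\gamma)\ge R\quad\Longrightarrow\quad P_e(N,R)\le N\gamma.
\end{equation}
The third is polarization itself:
\begin{equation}
\label{eq:pol}
Z_n\to Z_\infty\in\{0,1\}\ \text{a.s.},\qquad P(Z_\infty=0)=I(W).
\end{equation}

Statement~\eqref{eq:pol} says nothing about speed, and its standard proof is brief. By~\eqref{eq:step}, $Z_n$ is a bounded supermartingale, so it converges. It is squared infinitely often, so $Z_\infty=Z_\infty^2$. The bounds $\log_2\frac{2}{1+Z}\le I\le\sqrt{1-Z^2}$ of~\cite{Arikan} then give $I(W_n)\to1-Z_\infty$, while the chain rule gives $E[I(W_n)]=I(W)$.

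\section{Main Result}
Let $Q(t)$ be the probability that a standard Gaussian random variable exceeds $t$.

\begin{theorem}[Tanaka and Mori~\cite{TM}]
\label{th:Pe}
For every B-MC $W$, every rate $0<R<I(W)$, and every $t<Q^{-1}(R/I(W))$,
\[
P_e(2^n,R)=o\left(2^{-2^{(n+t\sqrt n)/2}}\right)\qquad(n\to\infty).
\]
\end{theorem}

\section{Proof}
\subsection{Outline}
Lemma~\ref{lem:ratio} compares the process with repeated squaring. Counting the squarings by the central limit theorem gives Proposition~\ref{prop:direct}, and Theorem~\ref{th:Pe} follows by the union bound. The converse, Proposition~\ref{prop:converse}, is not needed for Theorem~\ref{th:Pe}. We include it to recover the exact limit law of~\cite{TM} as well.

\subsection{Preliminaries}
Fix $t\in\mathbb R$ and a function $f(n)=o(\sqrt n)$, and write
\[
s_n=\frac{n+t\sqrt n}{2}+f(n),\qquad S_{m,n}=\sum_{i=m+1}^nB_i,
\]
with $S_{m,m}=0$. The sum $S_{m,n}$ has mean $(n-m)/2$ and variance $(n-m)/4$. For fixed $m$ and fixed $c\in\mathbb R$, the central limit theorem therefore gives
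\begin{equation}
\label{eq:clt}
\lim_{n\to\infty}P(S_{m,n}\ge s_n-c)=Q(t).
\end{equation}

\subsection{Random Process}
As in~\cite{TM}, we work with a general process $X_n\in[0,1]$. Let $\mathcal F_n$ be generated by $X_0,\ldots,X_n$ and $B_1,\ldots,B_n$. We assume the following, for a constant $q\ge1$.
\begin{enumerate}
\item $X_n$ has an almost sure limit $X_\infty$.
\item $X_{n+1}=X_n^2$ when $B_{n+1}=1$, and $X_n\le X_{n+1}\le qX_n$ when $B_{n+1}=0$.
\item $B_{n+1}$ is independent of $\mathcal F_n$.
\end{enumerate}
Property~3, implicit in~\cite{TM}, makes $S_{m,n}$ independent of $\mathcal F_m$. The process $Z_n$ has all three properties with $q=2$. The event to be studied is
\[
\mathcal E_n=\left\{X_n\le2^{-2^{s_n}}\right\}.
\]

\subsection{Comparison with Repeated Squaring}
Choose $\lambda>0$ with $q^\lambda\le3/2$; for $q=2$ one may take $\lambda=1/2$. Define
\[
\phi(y)=\min\{1,\,2y^\lambda\},\qquad y\ge0.
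\]

\begin{lemma}
\label{lem:ratio}
For all $m\le n$,
\[
P\left(X_n>2^{-2^{S_{m,n}}}\Bigm|\mathcal F_m\right)\le\phi(2X_m).
\]
\end{lemma}
\begin{IEEEproof}
Fix $m$ and consider the ratio
\[
Y_n=X_n\big/2^{-2^{S_{m,n}}},\qquad n\ge m,
\]
which starts at $Y_m=2X_m$. If $B_{n+1}=1$, numerator and denominator are both squared, so $Y_{n+1}=Y_n^2$. If $B_{n+1}=0$, the denominator is unchanged, so $Y_{n+1}\le qY_n$. Now
\begin{equation}
\label{eq:key}
\phi(y^2)+\phi(qy)\le2\phi(y).
\end{equation}
Indeed, this is trivial if $\phi(y)=1$; otherwise $y^\lambda<1/2$, and the left side is at most $(y^\lambda+q^\lambda)\phi(y)\le2\phi(y)$. Since $\phi$ is nondecreasing, \eqref{eq:key} shows that $\phi(Y_n)$ is a supermartingale. Since $\phi(y)=1$ for $y>1$,
\[
P(Y_n>1\mid\mathcal F_m)\le E[\phi(Y_n)\mid\mathcal F_m]\le\phi(Y_m).
\]
\end{IEEEproof}

\begin{proposition}
\label{prop:direct}
$\displaystyle\liminf_{n\to\infty}P(\mathcal E_n)\ge Q(t)P(X_\infty=0)$.
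\end{proposition}
\begin{IEEEproof}
The event $\mathcal E_n$ occurs whenever $S_{m,n}\ge s_n$ and $X_n\le2^{-2^{S_{m,n}}}$. Writing $[x]_+=\max\{x,0\}$, we get from Lemma~\ref{lem:ratio}
\[
P(\mathcal E_n\mid\mathcal F_m)\ge\bigl[P(S_{m,n}\ge s_n)-\phi(2X_m)\bigr]_+.
\]
Take expectations, let $n\to\infty$, and then let $m\to\infty$. By~\eqref{eq:clt} and bounded convergence,
\[
\liminf_{n\to\infty}P(\mathcal E_n)\ge E\Bigl(\bigl[Q(t)-\phi(2X_\infty)\bigr]_+\Bigr).
\]
As $\phi(0)=0$, the right side is at least $Q(t)P(X_\infty=0)$.
\end{IEEEproof}

\subsection{Converse}
The following argument is a condensed form of the one in~\cite{TM}. It needs the hypothesis $X_0>0$, left unstated there, because the identically zero process has $P(\mathcal E_n)=1$.

\begin{proposition}
\label{prop:converse}
If $X_0>0$ almost surely, then
\[
\limsup_{n\to\infty}P(\mathcal E_n)\le Q(t)P(X_\infty=0).
\]
\end{proposition}
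\begin{IEEEproof}
Property~2 gives $X_m>0$ and $X_n\ge X_m^{2^{S_{m,n}}}$. For $n\ge m$ so large that $s_n\ge0$, it follows that
\begin{align*}
P(\mathcal E_n)\le{}&P\bigl(X_m\le\tfrac12,\ S_{m,n}\ge s_n-\log_2\log_2(1/X_m)\bigr)\\
&+P\bigl(X_m>\tfrac12,\ X_n\le\tfrac12\bigr).
\end{align*}
Squaring occurs infinitely often, so $X_\infty\in\{0,1\}$, and the indicator of $\{X_n\le\frac12\}$ tends almost surely to that of $\{X_\infty=0\}$. In the first term, condition on $X_m$ and use~\eqref{eq:clt}. By bounded convergence, the right side tends to
\[
Q(t)P(X_m\le\tfrac12)+P(X_m>\tfrac12,\ X_\infty=0)
\]
as $n\to\infty$. This tends to $Q(t)P(X_\infty=0)$ as $m\to\infty$.
\end{IEEEproof}

The two propositions give the limit law.

\begin{theorem}[Tanaka and Mori~\cite{TM}]
\label{th:limit}
Suppose that $X_n$ has properties 1--3 and that $X_0>0$ almost surely. For every $t\in\mathbb R$ and every $f(n)=o(\sqrt n)$,
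\[
\lim_{n\to\infty}P\left(X_n\le2^{-2^{(n+t\sqrt n)/2+f(n)}}\right)=Q(t)P(X_\infty=0).
\]
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:Pe}]
Put $\gamma_n=2^{-2^{(n+t\sqrt n)/2}}$. Proposition~\ref{prop:direct} with $X_n=Z_n$ and $f\equiv1$, together with~\eqref{eq:pol}, gives
\[
\liminf_{n\to\infty}P(Z_n\le\gamma_n^2)\ge Q(t)I(W)>R.
\]
By~\eqref{eq:union}, $P_e(2^n,R)\le2^n\gamma_n^2$ for all large $n$. This is $o(\gamma_n)$, because $2^n\gamma_n\to0$.
\end{IEEEproof}

\section{Discussion}
\subsection{Extension to Larger Matrices}
The same proof gives the extension stated in~\cite{TM} and proved in~\cite{HMTU}. Let $W$ be symmetric, and let $G$ be a polarizing $\ell\times\ell$ matrix with partial distances $D_1,\ldots,D_\ell$. These are positive integers, with $D_1=1$ and at least one $D_k\ge2$. The $B_i$ are now uniform on $\{1,\ldots,\ell\}$. It is known~\cite{KSU}, \cite[Sect.~III]{HMTU} that~\eqref{eq:pol} still holds and that, with $q=2^\ell$,
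\[
Z_n^{D_k}\le Z_{n+1}\le qZ_n^{D_k}\quad\text{when }B_{n+1}=k.
\]

Replace $2^{S_{m,n}}$ by $\Pi_{m,n}=\prod_{i=m+1}^nD_{B_i}$. The ratio $Y_n=Z_n/2^{-\Pi_{m,n}}$ again inherits the recursion: $Y_{n+1}\le qY_n^{D_k}$ when $B_{n+1}=k$. Choose $\lambda>0$ with $q^\lambda(1-\frac1{2\ell})\le1$. For $y^\lambda<1/2$,
\[
\frac1\ell\sum_{k=1}^\ell\phi(qy^{D_k})\le\phi(y)\,\frac{q^\lambda}{\ell}\sum_{k=1}^\ell2^{1-D_k}\le\phi(y),
\]
and for all other $y$ the left side is at most $1=\phi(y)$. This replaces~\eqref{eq:key}.

Let ${\tt E}(G)$ and ${\tt V}(G)>0$ be the mean and variance of $\log_\ell D_{B_1}$. With the central limit theorem for $\log_\ell\Pi_{m,n}$ in place of~\eqref{eq:clt}, the proofs of the two propositions give
\[
\lim_{n\to\infty}P\left(Z_n\le2^{-\ell^{n{\tt E}(G)+t\sqrt{n{\tt V}(G)}+f(n)}}\right)=Q(t)I(W)
\]
whenever $Z(W)>0$.

\subsection{Relation to the Lemma of Hassani and Urbanke}
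The comparison lemma of~\cite{HU} concerns the process that starts at $x\in(0,1)$ and is squared or doubled at each step. For $\beta>0$ it states that
\[
P\left(X_n\le2^{-\beta2^{S_{0,n}}}\right)\ge1-2^{1+\beta/2}\sqrt x.
\]
The proof of Lemma~\ref{lem:ratio} uses neither convergence nor the bound $X_n\le1$, so it applies to this process. Take $\lambda=1/2$ and $Y_n=X_n/2^{-\beta2^{S_{0,n}}}$. The probability of failure is then at most $\phi(2^\beta x)\le2^{1+\beta/2}\sqrt x$. Thus inequality~\eqref{eq:key} replaces the whole analysis of runs in~\cite{HU} and yields the same constant.

\section{Conclusion}
We have reproved the rate-dependent error bound for polar codes, together with the limit law behind it. Dividing the Bhattacharyya process by repeated squaring leaves its recursion unchanged, so the single inequality~\eqref{eq:key} controls the ratio at all times. The dependence on the rate then comes from the central limit theorem for the number of squarings.

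\end{document}
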